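\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Geometric entropy functions]{The geometric entropy functions on Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geodesic current $\mu$ on a free group $F$ defines a function on the Outer space $cv(F)$, its geometric entropy $T\mapsto h_T(\mu)$. For Patterson-Sullivan currents, Kapovich and Nagnibeda expressed this function as an extremal ratio of translation lengths. We extend their formula to every current with exponential decay, and we determine exactly which functions on $cv(F)$ are geometric entropy functions.

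For filling currents the answer depends on one growth exponent. Below the critical value no current exists. At the critical value only Patterson-Sullivan currents occur. Above it, every function allowed by the formula is realized by a continuum of tame ergodic currents. We also find all currents for which the ratio of geometric entropy to volume entropy has supremum one.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank at least two. The points of the Culler-Vogtmann Outer space $cv(F)$ \cite{CV} are the $\mathbb R$-trees with a minimal, free and discrete isometric action of $F$. We write $\|g\|_T$ for the translation length of $g\in F$ in such a tree $T$, and $h(T)$ for the volume entropy of $T$. A \emph{geodesic current} is a locally finite $F$-invariant Borel measure on the set $\partial^2F$ of ordered pairs of distinct boundary points. We call these pairs \emph{lines}. Currents form a cone $Curr(F)$, and are not assumed to be flip-invariant.

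For a segment $[x,y]\subseteq T$, let $Cyl_{[x,y]}$ be the set of lines that run through it from $x$ to $y$. Kapovich and Nagnibeda \cite{KN} defined the \emph{geometric entropy} of a current $\mu\ne0$ by
\[
h_T(\mu)=\liminf_{d_T(x,y)\to\infty}\frac{-\log\mu(Cyl_{[x,y]})}{d_T(x,y)} .
\]
The function $E_\mu:T\mapsto h_T(\mu)$ is either identically zero or everywhere positive. In the second case $\mu$ has \emph{exponential decay}. The main theorem of \cite{KN} computes this function for the Patterson-Sullivan current $\mu_S$ of a tree $S\in cv(F)$:
\begin{equation}\label{eq:KN}
h_T(\mu_S)=\inf_{g\in F\setminus\{1\}}\frac{h(S)\|g\|_S}{\|g\|_T}.
\end{equation}
For other currents, \cite{KN} gives inequalities. One always has $h_T(\mu)\le h(T)$. Moreover,
\begin{equation}\label{eq:lip}
h_T(\mu)\ge h_S(\mu)\inf_{g\in F\setminus\{1\}}\frac{\|g\|_S}{\|g\|_T}
\end{equation}
if $\mu$ is \emph{tame}, that is, if moving the endpoints of a segment by a bounded amount changes the measure of its cylinder by a bounded factor.

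Related functions have been studied since. Kapovich and Lustig \cite{KL3} compared the extremal ratio in \eqref{eq:KN} with the intersection number of $T$ and $\mu_S$. Horbez \cite{Hor} expressed the horofunctions of the backward Lipschitz metric in terms of currents. Cantrell and Tanaka \cite{CT} and Cantrell, Reyes and Sert \cite{CRS} studied growth rates of linear combinations of length functions on hyperbolic groups. To our knowledge, the set of all functions $E_\mu$ has not been described. We describe it here.

Let $E:cv(F)\to(0,\infty)$ be an arbitrary function. Its \emph{dual length function} is
\[
\|g\|_E:=\sup_{T\in cv(F)}E(T)\|g\|_T\in[0,\infty].
\]
A finitely generated noncyclic subgroup $H\le F$ is \emph{$E$-finite} if $\|g\|_E<\infty$ for all $g\in H$. In that case we put
\[
\delta_E(H):=\limsup_{R\to\infty}\frac1R\log\#\{\text{conjugacy classes $[g]$ of $H$ with }\|g\|_E\le R\}.
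\]
An $E$-finite subgroup $H$ is \emph{$E$-admissible} if one of the following holds:
\begin{itemize}
\item $\delta_E(H)>1$;
\item there is $S\in cv(H)$ with $h(S)=1$ and $\|g\|_E=\|g\|_S$ for all $g\in H$ (in which case $\delta_E(H)=1$).
\end{itemize}

\begin{theor}\label{A} (Section~\ref{sect:class}.)
A function $E:cv(F)\to(0,\infty)$ equals $E_\mu$ for some nonzero $\mu\in Curr(F)$ if and only if there are finitely many $E$-admissible subgroups $H_1,\dots,H_r$ such that
\[
E(T)=\min_{1\le i\le r}\ \inf_{g\in H_i\setminus\{1\}}\frac{\|g\|_E}{\|g\|_T}\qquad\text{for all }T\in cv(F).
\]
The current can be chosen ergodic if and only if one can take $r=1$. In particular, every current $\mu$ with exponential decay satisfies
\begin{equation}\label{eq:main}
h_T(\mu)=\inf_{g\in F\setminus\{1\}}\frac{\|g\|_{E_\mu}}{\|g\|_T}\qquad\text{for all }T\in cv(F).
\end{equation}
\end{theor}

For $\mu=\mu_S$ the numerator in \eqref{eq:main} is $h(S)\|g\|_S$, as in \eqref{eq:KN}. Formula \eqref{eq:main} also gives \eqref{eq:lip} without tameness, and shows that $1/E_\mu$ is a convex function of the edge lengths of any marked graph. It holds even when the support of $\mu$ contains no periodic line.

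A current is \emph{filling} if it has positive intersection number with every tree in the closure $\overline{cv}(F)$ of $cv(F)$. All currents with full support are filling \cite{KL2}. For filling currents the classification becomes a trichotomy.

\begin{theor}\label{B} (Section~\ref{sect:class}.)
If $\mu$ is filling and has exponential decay, then $F$ is $E_\mu$-finite. Conversely, let $E:cv(F)\to(0,\infty)$ be any function such that $F$ is $E$-finite and $E(T)=\inf_{g\ne1}\|g\|_E/\|g\|_T$ for all $T$.
\begin{enumerate}
\item If $\delta_E(F)<1$, then no nonzero current satisfies $E_\mu\ge E$.
\item If $\delta_E(F)=1$, then $E=E_\mu$ for some $\mu$ if and only if $E$ is one of the functions \eqref{eq:KN}. In that case $\mu$ is a Patterson-Sullivan current and is unique up to scale.
\item If $\delta_E(F)>1$, then $E=E_\mu$ for a continuum of pairwise non-proportional currents that are ergodic, tame, flip-invariant and of full support.
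\end{enumerate}
\end{theor}

Thus the functions computed in \cite{KN} are exactly the critical ones, and a filling current is determined up to scale by its geometric entropy function if and only if it is a Patterson-Sullivan current.

Kapovich and Nagnibeda proved that $h_T(\mu)=h(T)$ forces $\mu$ to be a multiple of $\mu_T$ when all edges of $T$ have length one, and expected the same for every $T$. This follows quickly from the uniqueness of equilibrium states (Proposition~\ref{prop:max}). We solve the corresponding problem in which the tree is allowed to degenerate. Below, $\iota_H:Curr(H)\to Curr(F)$ is the map induced by an inclusion $H\le F$.

\begin{theor}\label{C} (Section~\ref{sect:ext}.)
A nonzero current $\mu$ satisfies
\[
\sup_{T\in cv(F)}\frac{h_T(\mu)}{h(T)}=1
\]
if and only if $\mu=\sum_{j=1}^s\iota_{A_j}\mu_{S_j}$, where $F=A_0*A_1*\dots*A_s$, the factors $A_1,\dots,A_s$ are noncyclic, $A_0$ may be trivial, and $\mu_{S_j}$ is a Patterson-Sullivan current of a tree $S_j\in cv(A_j)$. For every other nonzero current there is $\varepsilon>0$ with $h_T(\mu)\le(1-\varepsilon)h(T)$ on all of $cv(F)$.
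\end{theor}

The proof of Theorem~\ref{A} has three parts. In Section~\ref{sect:dec} we show that a current with exponential decay is a finite sum of currents, each of which fills a subgroup. In Section~\ref{sect:crit} a minimax argument shows that a critical current is a Gibbs measure for an average of trees, and that this average is a single tree. In Section~\ref{sect:real} we realize the supercritical functions by Markov chains on words.

\section{Trees, currents and subgroups}

We refer to \cite{Ka,KL2,KN} for background.

\begin{conv}
The letters $H,H_i,K$ denote finitely generated noncyclic free groups. For such a group $H$ we fix a basis $B$ and put $k=\#B$. \emph{Words} are reduced words in $B^{\pm1}$. For a nonempty word $w$ we choose a letter $x$ such that $\widehat w=wx$ is reduced and cyclically reduced.

For $\nu\in Curr(H)$, let $\nu(w)$ be the measure of the cylinder of $[1,w]$ in the Cayley tree. These weights identify $Curr(H)$ with the cone of finite shift-invariant measures on the space $\Omega$ of bi-infinite words, a mixing subshift of finite type. Let $\mathcal M$ be the set of invariant probability measures. The measure-theoretic entropy
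\[
\hbar(\nu)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}-\nu(w)\log\nu(w)
\]
is affine and upper semicontinuous on $\mathcal M$, and the limit is also an infimum. The symbol $\asymp$ means equality up to a bounded factor.
\end{conv}

\begin{defn}[Almost additive function]
A function $d:H\to[0,\infty)$ is \emph{$C$-almost additive} if $d(1)=0$, $d(g^{-1})=d(g)$, and
\[
d(u)+d(v)-C\le d(uv)\le d(u)+d(v)
\]
whenever the product $uv$ is reduced.
\end{defn}

For such $d$, for cyclically reduced $g$ and for $\nu\in\mathcal M$, Fekete's lemma gives numbers $\|g\|_d$ and $\langle d,\nu\rangle$ such that, for all $n\ge1$,
\begin{equation}\label{eq:fek}
0\le d(g^n)-n\|g\|_d\le C,\qquad 0\le\sum_{|w|=n}\nu(w)d(w)-n\langle d,\nu\rangle\le C .
\end{equation}
For fixed $C$, these numbers are therefore continuous in $(d,\nu)$, where functions carry the topology of pointwise convergence. Also $d(w)=\|\widehat w\|_d+O(1)$.

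Let $S\in\overline{cv}(H)$ and $p\in S$, and put $d_{S,p}(g)=d_S(p,gp)$. Suppose that $d_{S,p}(b)\le L$ for all $b\in B$. By bounded backtracking \cite{GJLL,LL}, the point $up$ is within $kL$ of $[p,uvp]$ whenever $uv$ is reduced. Hence $d=d_{S,p}$ is $2kL$-almost additive, and $\|g\|_d=\|g\|_S$. The number $\langle S,\nu\rangle:=\langle d,\nu\rangle$ is the Kapovich-Lustig intersection number \cite{KL1} of $S$ with the symmetrization of $\nu$, since both are continuous in $\nu$ and they agree on rational currents. It is continuous in $S$. Recall also that the projectivization of $\overline{cv}(H)$ is compact.

If $S\in cv(H)$, then $d_{S,p}(w)\asymp|w|$. Since $d_{S,p}(w)=\|\widehat w\|_S+O(1)$, the number $h(S)$ is also the growth rate of conjugacy classes with respect to $\|\cdot\|_S$.

We need the following case of a theorem of Barreira \cite{Bar} and Mummert \cite{Mum}.

\begin{prop}\label{prop:BM}
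Let $d$ be almost additive. Then
\[
P(d):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}e^{-d(w)}=\max_{\nu\in\mathcal M}\big(\hbar(\nu)-\langle d,\nu\rangle\big).
\]
Exactly one $\nu$ attains the maximum. It is ergodic, and $\nu(w)\asymp e^{-d(w)-P(d)|w|}$.
\end{prop}

For $S\in cv(H)$ the function $s\mapsto P(sd_{S,p})$ is continuous and strictly decreasing. The Poincar\'e series $\sum_g e^{-sd_{S,p}(g)}$ converges where this function is negative and diverges where it is positive. So its unique zero is $h(S)$.

\begin{lem}\label{lem:words}
For $S\in cv(H)$, $p\in S$ and nonzero $\nu\in Curr(H)$,
\[
h_S(\nu)=\liminf_{|w|\to\infty}\frac{-\log\nu(w)}{d_{S,p}(w)} .
\]
\end{lem}

\begin{proof}
By bounded backtracking, a line through a long segment $[1,w]$ of the Cayley tree runs, in $S$, through the segment $[p,wp]$ shortened by a constant at both ends. Hence the right side is at least $h_S(\nu)$.

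Conversely, let $L=\max_{b\in B}d_{S,p}(b)$ and let $[x,y]\subseteq S$ have length greater than $2L$. Extend the orbit map linearly over the edges of the Cayley tree. The image of a line in $Cyl_{[x,y]}$ passes through $x$ and later through $y$. So the line contains vertices $g,g'$, in this order, with $d_S(gp,x)\le L$ and $d_S(g'p,y)\le L$. The number of such pairs $(g,g')$ is bounded independently of $x,y$. Thus $\nu(Cyl_{[x,y]})$ is at most a constant times $\nu(w)$ for some $w$ with $|d_{S,p}(w)-d_S(x,y)|\le2L$. This gives the other inequality.
\end{proof}

In particular, exponential decay means that $\nu(w)=O(e^{-s|w|})$ for some $s>0$. Averaging the inequality $-\log\nu(w)\ge h_S(\nu)d_{S,p}(w)-o(|w|)$ over words of a given length yields
\begin{equation}\label{eq:ent}
h_S(\nu)\langle S,\nu\rangle\le\hbar(\nu)\qquad\text{for }\nu\in\mathcal M.
\end{equation}

\begin{prop}\label{prop:max}
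Let $S\in cv(H)$ and $\nu\ne0$. Then $h_S(\nu)=h(S)$ if and only if $\nu$ is a multiple of $\mu_S$. The current $\mu_S$ is ergodic and has full support.
\end{prop}

\begin{proof}
If $\nu\in\mathcal M$ and $h_S(\nu)=h(S)$, then by \eqref{eq:ent} $\nu$ is the maximizer in Proposition~\ref{prop:BM} for $d=h(S)d_{S,p}$. By \eqref{eq:KN} this applies to the normalization of $\mu_S$.
\end{proof}

\begin{notation}
For $H\le F$ and $T\in cv(F)$, let $T_H\in cv(H)$ be the minimal $H$-invariant subtree of $T$. We regard $\partial^2H$ as a subset of $\partial^2F$ and put $\iota_H\nu=\sum_{gH\in F/H}g_*\nu$ for $\nu\in Curr(H)$.
\end{notation}

An edge of $T$ lies in $gT_H$ for boundedly many cosets $gH$, because the action is free and $T_H/H$ is finite. So $\iota_H$ is a continuous linear map to $Curr(F)$. It preserves ergodicity, since an $F$-invariant set meets $\partial^2H$ in an $H$-invariant set.

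\begin{lem}\label{lem:sum}
If $\mu=\sum_{i=1}^r\iota_{H_i}\nu_i$ with all $\nu_i\ne0$, then $h_T(\mu)=\min_ih_{T_{H_i}}(\nu_i)$.
\end{lem}

\begin{proof}
The $\mu$-weight of a segment is a sum of boundedly many terms, namely the $\nu_i$-weights of its translates lying in $T_{H_i}$, taken modulo $H_i$. It is therefore comparable to the largest of them.
\end{proof}

We record a well-known consequence.

\begin{cor}\label{cor:index}
If $H\le F$, $T\in cv(F)$ and $h(T_H)=h(T)$, then $H$ has finite index in $F$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sum} and Proposition~\ref{prop:max}, the current $\iota_H\mu_{T_H}$ has full support. Its support lies in a locally finite union of translates of $\partial^2H$, which is nowhere dense if the index is infinite.
\end{proof}

\section{Decomposition into filling currents}\label{sect:dec}

\begin{defn}[Carrying list]
A finite list $\mathcal H=(H_1,\dots,H_r)$ of subgroups of $F$ \emph{carries} $\mu$ if $\mu$-almost every line lies in a translate of some $\partial^2H_i$. Put $\chi(\mathcal H)=\sum_i(\rk H_i-1)$.
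\end{defn}

Fix a basis of $F$, and let $\Delta(\mathcal H)$ be the disjoint union of the labelled Stallings core graphs of the $H_i$, without base points \cite{St}. Then $\mathcal H$ carries $\mu$ if and only if almost every bi-infinite word can be read in $\Delta(\mathcal H)$. Invariant measures lift through factor maps of compact systems. So in this case $\mu$ lifts to the shift of bi-infinite reduced paths in $\Delta(\mathcal H)$. Equivalently, $\mu=\sum_i\iota_{H_i}\nu_i$ for some $\nu_i\in Curr(H_i)$.

We use the following facts about a tree $S\in\overline{cv}(H)$. Its \emph{dual lamination} $L^2(S)$ consists of the lines each of whose finite subwords occurs in cyclically reduced words of arbitrarily small translation length.

\begin{itemize}
\item[(T1)] If $\langle S,\nu\rangle=0$, then $\nu$ is supported in $L^2(S)$ \cite[Theorem 1.1]{KL2}.

\item[(T2)] Suppose that $S$ has dense orbits. Let $\widehat S$ be the union of its completion and its boundary, with the observers' topology. There is a continuous equivariant map $\mathcal Q:\partial H\to\widehat S$ such that $L^2(S)=\{(\xi,\zeta)\in\partial^2H:\mathcal Q(\xi)=\mathcal Q(\zeta)\}$ \cite{LL,CHL}. For $x\in\widehat S$ put
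\[
\operatorname{ind}(x)=\#\Big(\big(\mathcal Q^{-1}(x)\setminus\partial\Stab(x)\big)/\Stab(x)\Big)+2\rk\Stab(x)-2 .
\]
The sum of $\max(0,\operatorname{ind}(x))$ over the orbits of points is at most $2k-2$ \cite[Theorem 5.3]{CH}.

\item[(T3)] If $S$ does not have dense orbits, it admits an equivariant Lipschitz map onto a nontrivial minimal simplicial $H$-tree $S'$ with trivial or cyclic edge stabilizers \cite{Lev}. The sum of $\rk\Stab(x)-1$ over the orbits of points $x\in S'$ with noncyclic stabilizer is at most $k-1$ \cite{GL}.
\end{itemize}

\begin{lem}\label{lem:step}
Suppose that a nonzero current $\nu\in Curr(H)$ has exponential decay and is not filling. Then it is carried by a list $\mathcal K$ of proper subgroups of $H$ with $\chi(\mathcal K)\le k-1$.
\end{lem}

\begin{proof}
Exponential decay has two consequences. The lines with an endpoint in a given countable set form a null set. Also, every nonzero invariant measure dominated by $\nu$ has positive entropy, by \eqref{eq:ent}. Choose $S$ with $\langle S,\nu\rangle=0$. By (T1), $\nu$ is supported in $L^2(S)$.

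Suppose first that $S$ has dense orbits. A point of nonpositive index has at most two preimages under $\mathcal Q$. The lines of $L^2(S)$ over such points form an invariant set, which is Borel because only countably many points have positive index. A line in this set is determined by its initial endpoint. Hence, on the corresponding subset of $\Omega$, the past determines the future. The restriction of $\nu$ to this subset has zero entropy, and so it vanishes.

Thus almost every line lies over one of the countably many points $x$ of positive index. Each set $\mathcal Q^{-1}(x)\setminus\partial\Stab(x)$ is countable, and cyclic groups have finite boundary. So almost every line lies in $\partial^2\Stab(x)$ for some $x$ with noncyclic stabilizer. Take one such stabilizer for each orbit. The bound on $\chi$ follows from (T2).

Suppose next that $S$ does not have dense orbits. By almost additivity and \eqref{eq:fek}, $d_{S,p}$ is bounded on the subwords of lines in $L^2(S)$. Give the edges of $S'$ length one and fix a vertex $p'$. View $\omega\in\Omega$ as a line in the Cayley tree with vertices $g_n$, $n\in\mathbb Z$, where $g_0=1$. For almost every $\omega$ the set $\{g_np'\}$ is bounded. Its circumcenter $z(\omega)$ is a vertex or the midpoint of an edge. So $z$ is a Borel function with countably many values, and $z(\sigma^n\omega)=g_n^{-1}z(\omega)$, where $\sigma$ is the shift.

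By Poincar\'e recurrence, almost surely $g_n\in\Stab(z(\omega))$ for infinitely many positive and infinitely many negative $n$. Then both endpoints of $\omega$ lie in the boundary of this stabilizer. We discard cyclic stabilizers as before and apply (T3).

In both cases the stabilizers are proper subgroups, as $H$ has no global fixed point.
\end{proof}

We now pass repeatedly to point stabilizers, as Horbez \cite{Hor} does for growth rates of conjugacy classes. Here the rank need not drop. Termination comes from exponential decay, by a finiteness argument in the spirit of Takahasi's theorem on chains of subgroups of bounded rank.

\begin{thm}\label{thm:dec}
Every nonzero $\mu\in Curr(F)$ with exponential decay can be written as $\mu=\sum_{i=1}^r\iota_{H_i}\nu_i$, where each $\nu_i$ is a filling current on $H_i$.
\end{thm}

\begin{proof}
The list $(F)$ carries $\mu$. Call a carrying list \emph{minimal} if $\chi$ takes its least possible value $\chi_0$ on it. We claim that minimal lists give only finitely many labelled graphs.

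Suppose that $\Delta_1,\Delta_2,\dots$ are distinct graphs of minimal lists. The vertices of degree at least three divide each of them into at most $3\chi_0$ \emph{arcs}. After passing to a subsequence, the graph formed by the arcs is independent of $n$, and each arc either has a fixed label or has length tending to infinity. Call the arcs of the second kind \emph{long}. There is at least one long arc. Let $\Delta'$ be the union of the others.

Lift $\mu$ to $\Delta_n$. A bi-infinite reduced path that uses an edge of an arc crosses the whole arc. So the paths whose zeroth edge lies in an arc labelled $v$ have mass at most $|v|(\mu(v)+\mu(v^{-1}))$. If a word $w$ cannot be read in $\Delta'$, it follows that
\[
\mu(w)\le|w|\sum_v|v|\big(\mu(v)+\mu(v^{-1})\big),
\]
where $v$ runs over the labels of the long arcs of $\Delta_n$. The right side tends to zero by exponential decay, so $\mu(w)=0$.

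By K\"onig's lemma, every bi-infinite word in the support of $\mu$ can thus be read in the core of $\Delta'$. The circle components of this core read a null set, so the other components define a carrying list. For a core graph, $\chi=\frac12\sum_x(\deg x-2)$, and all terms are nonnegative. We have removed an edge at a vertex of degree at least three, so the new list has $\chi<\chi_0$. This contradiction proves the claim.

Let $\mathcal C$ be the finite set of conjugacy classes of subgroups occurring in minimal lists. Let $N(H)$ be the number of classes in $\mathcal C$ with a representative inside $H$. A finitely generated subgroup of $F$ is not conjugate to a proper subgroup of itself. Hence $N(K)<N(H)$ if $K$ is a proper subgroup of $H$ and the class of $H$ lies in $\mathcal C$.

Choose a minimal list for which $\sum_i(\rk H_i-1)N(H_i)$ is least, and write $\mu=\sum_i\iota_{H_i}\nu_i$. Each $\nu_i$ is nonzero by minimality, and has exponential decay by Lemma~\ref{lem:sum}. If some $\nu_i$ were not filling, we could replace $H_i$ by the list from Lemma~\ref{lem:step}. The result would be a minimal list with a smaller sum.
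\end{proof}

\section{The dual length function and the critical case}\label{sect:crit}

\begin{conv}
In this section and the next we fix a function $E:cv(F)\to(0,\infty)$ and an $E$-finite subgroup $H$ with basis $B$. Put
\[
E_H(T)=\inf_{g\in H\setminus\{1\}}\frac{\|g\|_E}{\|g\|_T},\qquad L=\max_{g\in H,\ |g|\le2}\|g\|_E,\qquad C=2kL .
\]
By definition $E_H\ge E$. The function $\|\cdot\|_E$ is conjugation invariant, and $\|g^m\|_E=|m|\,\|g\|_E$. Comparison with any one tree gives $\kappa>0$ such that $\|g\|_E\ge\kappa|g|$ for all cyclically reduced $g\in H$. In particular $\delta_E(H)<\infty$.
\end{conv}

\begin{lem}\label{lem:base}
For every $T\in cv(F)$ there is $p_T\in T_H$ with $E(T)d_T(p_T,bp_T)\le L$ for all $b\in B$.
\end{lem}

\begin{proof}
Let $S=E(T)T_H$, so that $\|\cdot\|_S\le\|\cdot\|_E$ on $H$. The points of $S$ moved at most $L$ by $b$ form the closed $\frac12(L-\|b\|_S)$-neighborhood of the axis of $b$. If the axes of $b$ and $b'$ are at distance $\rho>0$, then $\|b\|_S+\|b'\|_S+2\rho=\|bb'\|_S\le L$. So these subtrees intersect pairwise, and hence have a common point.
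\end{proof}

Put $d^T(g)=E(T)d_T(p_T,gp_T)$ for $g\in H$. Let $\mathcal D$ be the closure of $\{d^T:T\in cv(F)\}$ under pointwise convergence. Its elements are $C$-almost additive and satisfy $d(w)\le L|w|$, so $\mathcal D$ is compact and metrizable. Put
\[
D(w)=\max_{d\in\mathcal D}d(w).
\]
Then $D(w^{-1})=D(w)\le L|w|$, and $D$ is subadditive on reduced products. By \eqref{eq:fek}, every cyclically reduced $g$ satisfies
\begin{equation}\label{eq:D}
\|g\|_E=\max_{d\in\mathcal D}\|g\|_d,\qquad\|g\|_E\le D(g)\le\|g\|_E+C .
\end{equation}

\begin{lem}\label{lem:unif}
For nonzero $\nu\in Curr(H)$ the following are equivalent:
\begin{enumerate}
\item $h_{T_H}(\nu)\ge E(T)$ for all $T\in cv(F)$;
\item $-\log\nu(w)\ge D(w)-o(|w|)$;
\item $h_{T_H}(\nu)\ge E_H(T)$ for all $T\in cv(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:words}, $-\log\nu(w)\ge d^T(w)-o(|w|)$ for each fixed $T$. Given $n$, choose finitely many trees $T_j$ such that every $d\in\mathcal D$ is within $1$ of some $d^{T_j}$ on all words of length at most $n$. Cutting $w$ into pieces of length at most $n$ gives
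\[
D(w)\le\max_jd^{T_j}(w)+(C+1)\lceil|w|/n\rceil .
\]
Since $n$ is arbitrary, (2) follows.

Next, for each fixed $T$ we have
\begin{equation}\label{eq:DE}
D(w)\ge\|\widehat w\|_E-L\ge E_H(T)\|\widehat w\|_T-L=E_H(T)\,d_T(p_T,wp_T)-O(1).
\end{equation}
So (2) implies (3) by Lemma~\ref{lem:words}. Finally, (3) implies (1) because $E_H\ge E$.
\end{proof}

\begin{lem}\label{lem:count}
Every $\lambda\in\mathcal M$ satisfies $\hbar(\lambda)\le\delta_E(H)\max_{d\in\mathcal D}\langle d,\lambda\rangle$.
\end{lem}

\begin{proof}
Let $\beta$ be the maximum, and fix $n$. For large $N$, consider the sequences of words of length $n$ in which each word $v$ occurs $\lfloor N\lambda(v)\rfloor$ times. By Stirling's formula there are at least $e^{Nn\hbar(\lambda)-o(N)}$ of them. Insert one letter after each term so that the concatenation $g$ is reduced and cyclically reduced. By \eqref{eq:D} and \eqref{eq:fek},
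\[
\|g\|_E\le\max_{d\in\mathcal D}N\sum_{|v|=n}\lambda(v)\big(d(v)+L\big)\le N(n\beta+C+L).
\]
A conjugacy class arises from at most $N(n+1)$ sequences. Letting $N\to\infty$, we obtain $n\hbar(\lambda)\le\delta_E(H)(n\beta+C+L)$. Now divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{thm:rigid}
Suppose that $\delta_E(H)\le1$ and that a nonzero $\nu\in Curr(H)$ satisfies $h_{T_H}(\nu)\ge E(T)$ for all $T\in cv(F)$. Then there is $S\in cv(H)$ such that $\|\cdot\|_E=\|\cdot\|_S$ on $H$, $h(S)=1$, and $\nu$ is a multiple of $\mu_S$.
\end{thm}

\begin{proof}
We may assume that $\nu\in\mathcal M$. For $\lambda\in\mathcal M$ and a Borel probability measure $m$ on $\mathcal D$, put
\[
\Phi(m,\lambda)=\hbar(\lambda)-\int_{\mathcal D}\langle f,\lambda\rangle\,dm(f).
\]
Both variables range over compact convex sets. The function $\Phi$ is affine in each variable, continuous in $m$ and upper semicontinuous in $\lambda$. By Lemma~\ref{lem:count}, $\min_m\Phi(m,\lambda)\le0$ for every $\lambda$. Sion's minimax theorem \cite{Sion} gives a single $m$ with $\Phi(m,\lambda)\le0$ for all $\lambda$. The function $\psi=\int f\,dm(f)$ is $C$-almost additive, and we have shown that $P(\psi)\le0$.

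Since $\psi\le D$, averaging the inequality in Lemma~\ref{lem:unif}(2) gives $\hbar(\nu)\ge\langle\psi,\nu\rangle$. By Proposition~\ref{prop:BM},
\[
P(\psi)=0\qquad\text{and}\qquad\nu(w)\asymp e^{-\psi(w)} .
\]
Using Lemma~\ref{lem:unif}(2) again, we get $\psi(w)\ge D(w)-o(|w|)$. Applied to the powers of a cyclically reduced word $g$, this gives
\[
\int_{\mathcal D}\|g\|_f\,dm(f)=\|g\|_\psi\ge\|g\|_E .
\]
But $\|g\|_f\le\|g\|_E$ for every $f\in\mathcal D$. As $H$ is countable, $m$-almost every $f$ satisfies $\|g\|_f=\|g\|_E$ for all cyclically reduced $g$.

Such an $f$ is a limit of functions $d^T$. So the restriction of $\|\cdot\|_E$ to $H$ is a pointwise limit of length functions from $cv(H)$, and is the length function of some $S\in\overline{cv}(H)$. Every nontrivial element has translation length at least $\kappa$ in $S$. Hence the action is free and discrete, and $S\in cv(H)$.

Finally, $\psi(w)=\|\widehat w\|_E+O(1)=d_{S,p}(w)+O(1)$ for $p\in S$. Thus $P(d_{S,p})=0$, which means that $h(S)=1$. Also $h_S(\nu)=1$ by Lemma~\ref{lem:words}. Proposition~\ref{prop:max} completes the proof.
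\end{proof}

\section{Currents with prescribed geometric entropy}\label{sect:real}

\begin{thm}\label{thm:real}
Suppose that $\delta_E(H)>1$. Then there are ergodic, tame, flip-invariant currents $\nu_t\in Curr(H)$, $0<t\le1$, with full support, such that
\[
h_{T_H}(\nu_t)=E_H(T)\qquad\text{for all }T\in cv(F).
\]
The currents $\iota_H\nu_t$ represent a continuum of projective classes.
\end{thm}

\begin{proof}
We concatenate random words, called blocks. Rare blocks follow periodic lines and give the required lower bounds on weights. The remaining probability is spread thinly over a large finite set of blocks, which exists because $\delta_E(H)>1$.

\smallskip\noindent\emph{Step 1: the rare blocks.}
Let $g_1,g_2,\dots$ list the nontrivial cyclically reduced words, each infinitely often. Put $a_j=\|g_j\|_E/|g_j|\ge\kappa$. For a nonempty word $v$, let $\eta_j(v)$ be the number of positions modulo $|g_j|$ at which $v$ occurs in $\cdots g_jg_j\cdots$, plus the same number for $v^{-1}$. For all $a,b\ge0$ and $l\ge1$,
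\begin{equation}\label{eq:eta}
\sum_{|u|=a,\ |u'|=b}\eta_j(uvu')=\eta_j(v),\qquad\sum_{|v|=l}\eta_j(v)=2|g_j| .
\end{equation}
Here and below, such sums are over reduced products $uvu'$.

If $\eta_j(v)>0$, then $v$ is a power of a cyclic permutation of $g_j^{\pm1}$ followed by fewer than $|g_j|$ letters. So \eqref{eq:D} gives $D(v)\le a_j|v|+C_j$, where $C_j=C+L|g_j|$. Choose $\epsilon_j>0$ so small that the numbers
\[
\theta_0(l)=\sum_j2\epsilon_j|g_j|e^{C_j-l/j}
\]
satisfy $\sum_{l\ge1}\theta_0(l)\le\frac1{2k}$. Put
\[
q(v)=\sum_j\epsilon_j\,\eta_j(v)\,e^{-(a_j+1/j)|v|}.
\]
Then $q(v)=q(v^{-1})$, and $q(v)>0$ because $v$ occurs in $\widehat v$. The bound on $D(v)$ and \eqref{eq:eta} give
\begin{equation}\label{eq:q}
q(v)\le\theta_0(|v|)e^{-D(v)},\qquad\sum_vq(v)\le\frac1{2k},\qquad\sum_{u,u'}q(uvu')\le\frac{q(v)}{(1-e^{-\kappa})^2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the common blocks.}
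Fix $s$ with $1<s<\delta_E(H)$. For arbitrarily large $R$ there are at least $e^{sR}$ nontrivial cyclically reduced words $g$ with $\|g\|_E\le R$. Their lengths are at most $R/\kappa$, so at least $\kappa e^{sR}/R$ of them have a common length, say $n-4$. For each letter $x$ and each of these words $g$, choose letters $y,y'$ such that $xygy'x^{-1}$ is reduced. Let $W_x$ consist of these words and their inverses. All words in $W_x$ have length $n$, begin with $x$, and satisfy $D\le R+C+4L$. We take $R$ so large that $\#W_x\ge2e^{R+C+4L}$.

Let $q_x$ be the sum of $q$ over the words beginning with $x$. For $0\le t\le1$ put
\[
\pi_t=tq+\sum_x\frac{(2k-1)^{-1}-tq_x}{\#W_x}\,\mathbf 1_{W_x}.
\]
This function is nonnegative and invariant under inversion. The words beginning with a given letter have total weight $(2k-1)^{-1}$, and hence so do the words ending with a given letter. With $\theta=\theta_0+\frac12\mathbf 1_{\{n\}}$ we have
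\begin{equation}\label{eq:pi1}
\pi_t(v)\le\theta(|v|)e^{-D(v)},\qquad\sum_{l\ge1}\theta(l)\le1 .
\end{equation}
For $t>0$ there is $M=M(t)\ge1$ such that, for all nonempty $v$,
\begin{equation}\label{eq:pi2}
\sum_{u,u'}\pi_t(uvu')\le M\pi_t(v).
\end{equation}
This follows from \eqref{eq:q}, since $\pi_t$ is positive and $\pi_t-tq$ has finite support. Summing over the letters $v$ shows that $\sum_w|w|\pi_t(w)<\infty$. The latter is also clear for $t=0$.

\smallskip\noindent\emph{Step 3: the currents.}
Consider the Markov chain on $\{v:\pi_t(v)>0\}$ that moves from $v$ to $v'$ with probability $\pi_t(v')$ if $vv'$ is reduced, and with probability $0$ otherwise. By Step 2 these probabilities sum to one, and $\pi_t$ is a finite stationary measure. Concatenate the blocks of the two-sided stationary chain, and place the origin at each letter of the zeroth block in turn. This tower construction gives a finite shift-invariant measure $\nu_t$ on $\Omega$. Explicitly,
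\begin{equation}\label{eq:nu}
\nu_t(w)=\sum\pi_t(v_1)\cdots\pi_t(v_m),
\end{equation}
where the sum is over all equalities of reduced products $v_1\cdots v_m=uwu'$ with $0\le|u|<|v_1|$ and $0\le|u'|<|v_m|$. This formula shows that $\nu_t$ is flip-invariant, and that $\nu_t(w)$ is a polynomial in $t$.

Let $t>0$. Any two blocks can be joined through a one-letter block, so the chain is irreducible. It is therefore ergodic, and so are the tower over it and the factor $\nu_t$. Put
\[
Z(w)=\sum_{w=w_1\cdots w_m}\pi_t(w_1)\cdots\pi_t(w_m),
\]
where the sum is over all ways to cut $w$ into nonempty subwords. Group the terms of \eqref{eq:nu} by the cutting that they induce on $w$, and apply \eqref{eq:pi2} to the first and last blocks. We obtain
\[
0<Z(w)\le\nu_t(w)\le M^2Z(w).
\]
So $\nu_t$ has full support. Since $Z(uv)\ge Z(u)Z(v)$ for reduced products, adding a letter at either end of $w$ changes $\nu_t(w)$ by a bounded factor. Thus $\nu_t$ is tame.

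\smallskip\noindent\emph{Step 4: the entropy function.}
Let $t>0$. By \eqref{eq:pi1} and the subadditivity of $D$,
\[
Z(w)\le e^{-D(w)}\sum_m\ \sum_{l_1+\dots+l_m=|w|}\theta(l_1)\cdots\theta(l_m)\le e^{-D(w)} .
\]
The double sum is at most $1$ by induction on $|w|$. Lemma~\ref{lem:unif} now gives $h_{T_H}(\nu_t)\ge E_H(T)$.

If $g=g_j$, then
\[
\nu_t(g^m)\ge\pi_t(g^m)\ge t\epsilon_j\exp\big(-m\|g\|_E-m|g|/j\big).
\]
By Lemma~\ref{lem:words}, $h_{T_H}(\nu_t)\le(\|g\|_E+|g|/j)/\|g\|_T$. Every nontrivial cyclically reduced $g$ occurs with arbitrarily large $j$, so $h_{T_H}(\nu_t)\le E_H(T)$.

For $t=0$, all blocks $v$ have length $n$ and weight at most $\frac12e^{-D(v)}$, and \eqref{eq:nu} has boundedly many nonzero terms. Hence $\nu_0(w)=O(2^{-|w|/n}e^{-D(w)})$. By \eqref{eq:DE} and Lemma~\ref{lem:words}, $h_{T_H}(\nu_0)>E_H(T)$. So, by Lemma~\ref{lem:sum}, the continuous path $t\mapsto[\iota_H\nu_t]$ in the metrizable space of projective currents is not constant. Its image has the cardinality of the continuum.
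\end{proof}

\section{The classification of geometric entropy functions}\label{sect:class}

\begin{lem}\label{lem:finite}
Let $E:cv(F)\to(0,\infty)$ and $H\le F$. If a filling current $\nu\in Curr(H)$ satisfies $h_{T_H}(\nu)\ge E(T)$ for all $T\in cv(F)$, then $H$ is $E$-finite.
\end{lem}

\begin{proof}
Normalize $\nu$ to lie in $\mathcal M$, and let $g\in H$. The function $S\mapsto\|g\|_S/\langle S,\nu\rangle$ is continuous on the compact projectivization of $\overline{cv}(H)$, so it has an upper bound $M_g$. By \eqref{eq:ent},
\[
E(T)\|g\|_T\le M_g\,h_{T_H}(\nu)\langle T_H,\nu\rangle\le M_g\,\hbar(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $E=E_\mu$, and write $\mu=\sum_i\iota_{H_i}\nu_i$ as in Theorem~\ref{thm:dec}. By Lemma~\ref{lem:sum}, $h_{T_{H_i}}(\nu_i)\ge E(T)$ for all $i$ and $T$. So each $H_i$ is $E$-finite by Lemma~\ref{lem:finite}, and $E$-admissible by Theorem~\ref{thm:rigid}. Lemmas~\ref{lem:sum} and~\ref{lem:unif} give
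\[
E(T)=\min_ih_{T_{H_i}}(\nu_i)\ge\min_iE_{H_i}(T)\ge\inf_{g\in F\setminus\{1\}}\frac{\|g\|_E}{\|g\|_T}\ge E(T).
\]
This proves both formulas. If $\mu$ is ergodic, then $\iota_{H_1}\nu_1\le\mu$ is a multiple of $\mu$, and $H_1$ alone suffices.

Conversely, suppose that $E=\min_iE_{H_i}$ with each $H_i$ admissible. There is an ergodic $\nu_i\in Curr(H_i)$ with $h_{T_{H_i}}(\nu_i)=E_{H_i}(T)$ for all $T$. If $\delta_E(H_i)>1$, it is given by Theorem~\ref{thm:real}. Otherwise we take the Patterson-Sullivan current of the tree in the definition of admissibility, and apply \eqref{eq:KN} to $H_i$. By Lemma~\ref{lem:sum}, the current $\mu=\sum_i\iota_{H_i}\nu_i$ satisfies $E_\mu=E$. It is ergodic if $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion is Lemma~\ref{lem:finite} for $H=F$. Suppose that $\delta_E(F)\le1$ and $E_\mu\ge E$. By Theorem~\ref{thm:rigid}, $\|\cdot\|_E$ is the length function of a tree $S\in cv(F)$ with $h(S)=1$, and $\mu$ is a multiple of $\mu_S$. In particular $\delta_E(F)=1$, and $E$ determines $S$. Together with \eqref{eq:KN}, this proves (1) and (2). Part (3) is Theorem~\ref{thm:real} for $H=F$.
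\end{proof}

\begin{rem}
Let $g_0\in F$ have positive translation length in every tree of $\overline{cv}(F)$. Such elements exist by \cite{KL2}. By compactness, the function $E(T)=t/\|g_0\|_T$ satisfies the hypotheses of Theorem~\ref{B} for every $t>0$, and $\delta_E(F)=t_0/t$ for some $t_0\in(0,\infty)$. The function $1/E$ is linear in the edge lengths of each marked graph. The reciprocal of \eqref{eq:KN} is not linear near $S$, as one sees by making two opposite non-homothetic changes to the edge lengths of $S$.

So $t/\|g_0\|_T$ is a geometric entropy function exactly when $t<t_0$. For $t=t_0$ it still satisfies $E(T)\le h(T)$, because $\delta_E(F)\le h(T)/E(T)$. Thus this bound and formula \eqref{eq:main} together do not suffice for realization. Moreover, the set of geometric entropy functions is not closed.
\end{rem}

\section{Asymptotically extremal currents}\label{sect:ext}

\begin{proof}[Proof of Theorem~\ref{C}]
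The supremum is at most one, since $h_T(\mu)\le h(T)$. So the last assertion follows from the first.

Suppose that $\mu$ has the stated form. Rescale the trees so that $h(S_j)=1$. If $A_1=F$, take $T=S_1$. Otherwise join each graph $S_j/A_j$ to a new vertex by an edge of length $n$, and attach at that vertex a loop of length $n$ for each element of a basis of $A_0$. This defines $T_n\in cv(F)$, and $h_{T_n}(\mu)=1$ by Lemma~\ref{lem:sum}. For $z>1$, the Poincar\'e series $\Pi_j(z)$ of $S_j$ at the attaching point converges. The Poincar\'e series of $T_n$ at the new vertex is at most
\[
\sum_{m\ge0}\Big(2\rk(A_0)e^{-zn}+e^{-2zn}\sum_j\Pi_j(z)\Big)^m,
\]
which is finite for large $n$. Hence $h(T_n)\to1$.

Conversely, suppose that the supremum is one, and put $E=E_\mu$. The ratio $E(T)/h(T)$ is scale invariant, so there are trees $T_n$ with $E(T_n)=1$ and $h(T_n)\to1$. Then $\|\cdot\|_{T_n}\le\|\cdot\|_E$, and therefore
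\begin{equation}\label{eq:sub}
\delta_E(H)\le1\qquad\text{for every $E$-finite subgroup }H.
\end{equation}
Write $\mu=\sum_i\iota_{H_i}\nu_i$ as in Theorem~\ref{thm:dec}. The $H_i$ are $E$-finite by Lemma~\ref{lem:finite}. We pass to subsequences freely below.

We may assume that the graphs $T_n/F$ have the same underlying graph $G$, with varying markings, and that each edge length converges in $[0,\infty]$. By Lemma~\ref{lem:base}, the graphs $\Delta_{i,n}=(T_n)_{H_i}/H_i$ have bounded volume. So $\Delta_{i,n}$ immerses into the core $G_i$ of a component of the subgraph formed by the edges with finite limit length. We may assume that $G_i$ does not depend on $n$. Let $S_{i,n}$ be its universal cover with the $n$-th metric. Then
\begin{equation}\label{eq:chain}
1\le h_{(T_n)_{H_i}}(\nu_i)\le h\big((T_n)_{H_i}\big)\le h(S_{i,n})\le h(T_n)\longrightarrow1 .
\end{equation}

The graph $G_i$ has rank at least two and bounded volume. If the length of a circle in it tended to zero, this circle and another loop of bounded length would generate a free group of rank two with growth rate tending to infinity. This contradicts \eqref{eq:chain}. So the edges of $G_i$ with limit length zero form a forest.

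A reduced path has boundedly many consecutive edges in this forest. Hence the boundedly many arcs of $\Delta_{i,n}$, which have bounded length, map to paths with boundedly many edges. We may thus assume that the immersion $\Delta_{i,n}\to G_i$ is independent of $n$. After the forest is collapsed, the limit lengths define a point of $cv(\pi_1G_i)$. The ratio of the $n$-th length to the limit length tends to one uniformly over cyclically reduced closed paths in $G_i$. By \eqref{eq:chain}, both $\pi_1G_i$ and its subgroup $\pi_1\Delta_{i,n}$ have volume entropy one for the limit metric. By Corollary~\ref{cor:index}, the subgroup has finite index.

Fix one $n$. The distinct graphs among the $G_i$ are disjoint. Through the marking of $T_n$, they represent the conjugacy classes of the factors $A_1,\dots,A_s$ in a decomposition $F=A_0*A_1*\dots*A_s$. Each $H_i$ is conjugate to a finite index subgroup of the corresponding factor. Since $\|g^m\|_E=m\|g\|_E$ for $m\ge1$, the groups $A_1,\dots,A_s$ are $E$-finite. Grouping terms, we have $\mu=\sum_{j=1}^s\iota_{A_j}\lambda_j$ with nonzero $\lambda_j\in Curr(A_j)$. By Lemma~\ref{lem:sum}, \eqref{eq:sub} and Theorem~\ref{thm:rigid}, each $\lambda_j$ is a Patterson-Sullivan current of a tree in $cv(A_j)$.
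\end{proof}

\end{document}
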